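\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bu}{\bullet}
\newcommand{\Wedge}{\textstyle\bigwedge}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Hochschild cohomology by elimination]
{Hochschild cohomology of quantum symmetric algebras and their group
extensions by elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naidu, Shroff, and Witherspoon determined the Hochschild cohomology ring of a
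quantum symmetric algebra extended by a finite group acting diagonally. We
give a short proof of their results, starting from the Hochschild cochain
complex. It quotes no Koszul resolution and constructs no homotopy. One step
of Gaussian elimination is applied twice: first to show that a small complex
computes Hochschild cohomology, and then to find the cohomology of that
complex. The argument works over any field in which the order of the group is
invertible.
\end{abstract}

\maketitle

\section{Introduction}

The deformations of a skew group algebra are governed by its Hochschild
cohomology. For a finite group acting linearly on a polynomial ring, this
cohomology was found by Farinati \cite{F} and by Ginzburg and Kaledin
\cite{GK}. Naidu, Shroff, and Witherspoon \cite{NSW} treated diagonal actions
on polynomial rings whose variables commute only up to scalars. In this
article we give a simpler proof of their two theorems.

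Let $\kk$ be a field and $V$ a vector space with basis $x_1,\ldots,x_N$. Fix
scalars $q_{i,j}\in\kk^\times$ with $q_{i,i}=1$ and $q_{j,i}=q_{i,j}^{-1}$.
Writing $\xi_1,\ldots,\xi_N$ for the dual basis of $V^*$, we set
\begin{align*}
A=S_{\bf q}(V)&:=\kk\langle x_1,\ldots,x_N\mid x_ix_j=q_{i,j}x_jx_i\rangle,\\
\Lambda=\Wedge_{{\bf q}^{-1}}(V^*)&:=\kk\langle \xi_1,\ldots,\xi_N\mid
  \xi_i\xi_j=-q_{i,j}^{-1}\xi_j\xi_i,\ \xi_i^2=0\rangle.
\end{align*}
The first theorem describes the cup product.

\medskip

\noindent{\bf Theorem \ref{thm:cup}.} \textit{For every $A$-bimodule algebra
$B$, the algebra $\HH^\bu(A,B)$ is a subquotient algebra of $B\ot\Lambda$.}

\medskip

The second is the main result of \cite{NSW}. It gives a basis of cohomology in
terms of sets $C_g$ of exponents, which are defined in \eqref{Cg}.

\medskip

\noindent{\bf Theorem \ref{thm:main}.} \textit{Let a finite group $G$ act
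diagonally on $x_1,\ldots,x_N$. For each $m\in\N$,
$$
\HH^m(A,A\rtimes G)\cong\bigoplus_{g\in G}\
\bigoplus_{\substack{\beta\in\{0,1\}^N\\ |\beta|=m}}\
\bigoplus_{\substack{\alpha\in\N^N\\ \alpha-\beta\in C_g}}
\Span_\kk\{(x^\alpha\#g)\ot\xi^\beta\}.
$$
If $|G|$ is invertible in $\kk$, the $G$-invariants of this space form
$\HH^m(A\rtimes G)$.}

\medskip

The proof in \cite{NSW}, given in characteristic $0$, starts from Wambst's
quantum Koszul resolution \cite{W}. It embeds that resolution in the bar
resolution by a sum over permutations and computes products with shuffles. It
then removes the unwanted multidegrees by a homotopy averaged over the
variables. Later work has shortened parts of this argument. Negron
\cite[Theorem 1.2]{N} showed that the Hochschild cohomology ring of a Koszul
algebra is computed by its tensor product with the Koszul dual, the
differential being the commutator with a canonical element; see also
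\cite{BGSS,BLS}. Briggs and Witherspoon \cite{BW} proved a decomposition
theorem for twisted tensor products, which applies to skew group algebras of
abelian groups.

The closest earlier proof is that of Matviichuk, Pym, and Schedler
\cite[Lemmas 2.3 and 2.5]{MPS}, for the additive structure when $G$ is trivial.
They show that $A$ is Koszul, pass to the bimodule Koszul resolution, and
compute the differential in each multidegree. They then transport it to
ordinary polyvector fields and contract it by a homotopy in one variable.
Extending their argument to $G$ and adding Negron's gives the shortest route
to both theorems that we know of in the literature.

We keep the canonical element from \cite{N}. From \cite{MPS} we keep the
formula for the differential, which is \eqref{weight} below with $g=1$, and
the idea that one variable suffices. The Koszul theory, the
$q$-antisymmetrization, the transport and the homotopy are all replaced by
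Lemma \ref{lem:elim}, whose proof takes two lines. Its first application shows
that evaluating Hochschild cochains on the generators is a quasi-isomorphism.
This evaluation visibly preserves products, so Theorem \ref{thm:cup} follows.
Its second application gives Theorem \ref{thm:main}. That last step alone is
only a little shorter than its counterpart in \cite{MPS}. The larger saving is
that the same lemma also does the work for which the earlier proofs needed a
resolution. Apart from the monomial bases of $A$ and $\Lambda$, we quote only
the universal property of $\Ext$.

\medskip

\noindent{\bf Organization.}
Section \ref{sec:prelim} contains the elimination lemma and the comparison of
the Hochschild complex with a small complex. We deduce Theorem \ref{thm:cup} in
Section \ref{sec:cup}. In Section \ref{sec:group} we prove Theorem
\ref{thm:main} and read off the ring structure.

\section{Preliminaries}\label{sec:prelim}

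Unadorned $\ot$ and $\Hom$ are over $\kk$. For an $A$-bimodule $M$, the
cohomology $\HH^\bu(A,M)=\Ext^\bu_{A^e}(A,M)$ is that of the complex
$C^m(A,M)=\Hom(A^{\ot m},M)$ with differential
\begin{multline}\label{hoch}
(\delta f)(a_0,\ldots,a_m)=a_0f(a_1,\ldots,a_m)
+\sum_{j=1}^m(-1)^jf(a_0,\ldots,a_{j-1}a_j,\ldots,a_m)\\
+(-1)^{m+1}f(a_0,\ldots,a_{m-1})a_m .
\end{multline}

Recall that a cohomological $\delta$-functor $T^\bu$ on a module category is
\emph{effaceable} if, for each $m>0$, every module has an embedding that $T^m$
sends to zero. Hochschild cohomology is effaceable, since it vanishes on
injective bimodules in positive degrees. We use the following standard fact
\cite[Proposition 2.2.1]{Gr}.
\begin{itemize}
\item[(U)] If $T^\bu$ is effaceable and $U^\bu$ is any $\delta$-functor, each
natural transformation $T^0\to U^0$ extends uniquely to a morphism
$T^\bu\to U^\bu$. Hence a morphism between effaceable $\delta$-functors is an
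isomorphism as soon as it is one in degree $0$.
\end{itemize}

The next lemma is Gaussian elimination for complexes. It is well known, and is
the basic step of algebraic Morse theory \cite{Sk}.

\begin{lemma}\label{lem:elim}
Let $(X,d)$ be a complex that is the direct sum of graded subspaces $X'$ and
$X''$, and let $p\colon X\to X''$ be the projection. If $pd\colon X'\to X''$ is
bijective, then $X$ is acyclic.
\end{lemma}

\begin{proof}
Given a cocycle $u$, choose $w\in X'$ with $pdw=pu$. Then $u-dw$ lies in $X'$
and is killed by $pd$, so $u=dw$.
\end{proof}

\subsection{A small complex}

The algebras $A$ and $\Lambda$ have bases consisting of the monomials
$$
x^\alpha=x_1^{\alpha_1}\cdots x_N^{\alpha_N}\quad(\alpha\in\N^N),
\qquad
\xi^\beta=\xi_1^{\beta_1}\cdots\xi_N^{\beta_N}\quad(\beta\in\{0,1\}^N).
$$
We write $|\alpha|=\sum_i\alpha_i$ and let $[i]$ be the $i$th unit vector. We
grade $\Lambda$ by placing $\xi^\beta$ in degree $|\beta|$. Tensor products of
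algebras are multiplied factor by factor, without signs. In $A\ot\Lambda$, put
$$
\theta_i=x_i\ot\xi_i,\qquad \theta=\theta_1+\cdots+\theta_N .
$$
The relations give $\theta_i^2=0$ and $\theta_i\theta_j=-\theta_j\theta_i$, so
$\theta^2=0$. For any $A$-bimodule $M$, the $(A\ot\Lambda)$-bimodule
$M\ot\Lambda$ is therefore a complex under
\begin{equation}\label{d}
du=\theta u-(-1)^mu\theta\qquad(u\in M\ot\Lambda^m).
\end{equation}

\subsection{A cochain map from the Hochschild complex}

Define $\rho\colon C^m(A,M)\to M\ot\Lambda^m$ by
\begin{equation}\label{rho}
\rho(f)=\sum_{i_1,\ldots,i_m=1}^N f(x_{i_1},\ldots,x_{i_m})\ot
\xi_{i_1}\cdots\xi_{i_m}.
\end{equation}
Apply $\rho$ to \eqref{hoch}. The first and last terms become $\theta\rho(f)$
and $(-1)^{m+1}\rho(f)\theta$. Each middle term is the image, under a linear
map, of $\sum_{i,j}x_ix_j\ot\xi_i\xi_j=\theta^2=0$. Thus $\rho\delta=d\rho$.

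\begin{lemma}\label{lem:compare}
The map $\rho$ is a quasi-isomorphism for every $A$-bimodule $M$.
\end{lemma}

\begin{proof}
Both complexes are exact functors of $M$ and $\rho$ is natural, so $\rho$
induces a morphism of $\delta$-functors. In degree $0$ it is the identity on
$\{y\in M\mid x_iy=yx_i\text{ for all }i\}$. By (U), it suffices to embed $M$
in a bimodule $\widetilde M$ with $H^m(\widetilde M\ot\Lambda)=0$ for all
$m>0$. We use Hochschild's device \cite{H} of taking
$\widetilde M=\Hom(A,M)$, with action $(a\varphi b)(c)=\varphi(ca)b$ and
embedding $y\mapsto(c\mapsto cy)$.

An element $\sum_\beta\varphi_\beta\ot\xi^\beta$ of $\widetilde M\ot\Lambda$ is
the same thing as a function $F\colon\N^N\times\{0,1\}^N\to M$, through
$F(\alpha,\beta)=\varphi_\beta(x^\alpha)$. In these terms \eqref{d} reads
\begin{equation}\label{dF}
(dF)(\alpha,\beta)=\sum_{j\,:\,\beta_j=1}
\Bigl(r_j\,F(\alpha+[j],\beta-[j])+s_j\,F(\alpha,\beta-[j])\,x_j\Bigr).
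\end{equation}
Here $r_j$ and $s_j$ are nonzero scalars, depending on $(\alpha,\beta)$, that
come from reordering monomials. Their values will not matter.

For a pair $(\alpha,\beta)\neq(0,0)$, let $i$ be the least index with
$\alpha_i+\beta_i>0$. Call the pair \emph{lower} if $\beta_i=0$ and
\emph{upper} if $\beta_i=1$. The rule
$(\alpha,\beta)\mapsto(\alpha+[i],\beta-[i])$ is a bijection from upper pairs
to lower pairs, and it preserves $\alpha+\beta$. Let $X'$ and $X''$ consist of
the functions supported on lower and on upper pairs, respectively. Then
$X=X'\oplus X''$ contains everything of positive degree, so it is a subcomplex.

Let $F\in X'$ and let $(\alpha,\beta)$ be upper. For $j\neq i$ with
$\beta_j=1$, the pair $(\alpha+[j],\beta-[j])$ is again upper, so $F$ vanishes
there. Hence \eqref{dF} becomes
$$
(dF)(\alpha,\beta)=r_i\,F(\alpha+[i],\beta-[i])
+\sum_{j\,:\,\beta_j=1}s_j\,F(\alpha,\beta-[j])\,x_j .
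$$
The last sum involves only pairs of total length less than $|\alpha+\beta|$.
By induction on this length, any prescribed values of $dF$ on the upper pairs
are attained by exactly one $F\in X'$. By Lemma \ref{lem:elim}, $X$ is acyclic,
and so every cocycle of positive degree in $\widetilde M\ot\Lambda$ is a
coboundary.
\end{proof}

\begin{remark}
On reordering the $\xi_i$, one finds that \eqref{d} is the differential of
\cite[Section 3]{NSW} and that $\rho$ is dual to the chain map used there. Our
identifications are therefore the same as theirs. Lemma \ref{lem:compare} is
equivalent to the exactness of the quantum Koszul resolution, which has thus
been proved rather than assumed.
\end{remark}

\section{The cup product}\label{sec:cup}

An \emph{$A$-bimodule algebra} is an algebra $B$ that is also an $A$-bimodule,
in such a way that
$$
a(bb')=(ab)b',\qquad (ba)b'=b(ab'),\qquad (bb')a=b(b'a)
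$$
for $a\in A$ and $b,b'\in B$. (The middle identity is left implicit in
\cite{NSW}. It is needed for products to pass to cohomology.) The cup product
on $\HH^\bu(A,B)$ is induced by
$$
(f\smile f')(a_1,\ldots,a_{m+n})=f(a_1,\ldots,a_m)\,f'(a_{m+1},\ldots,a_{m+n}).
$$

\begin{theorem}\label{thm:cup}
For every $A$-bimodule algebra $B$, the algebra $\HH^\bu(A,B)$ is a subquotient
algebra of $B\ot\Lambda$. More precisely, $\rho$ induces an isomorphism of
graded algebras $\HH^\bu(A,B)\cong H^\bu(B\ot\Lambda,d)$.
\end{theorem}

\begin{proof}
The graded commutator \eqref{d} is a graded derivation of $B\ot\Lambda$. So the
cocycles form a subalgebra in which the coboundaries are an ideal. Formula
\eqref{rho} gives $\rho(f\smile f')=\rho(f)\rho(f')$, and Lemma
\ref{lem:compare} finishes the proof.
\end{proof}

\section{The Hochschild cohomology algebra of $S_{\bf q}(V)\rtimes G$}
\label{sec:group}

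Let $G$ be a finite group acting on $A$ diagonally, so that
${}^gx_i=\lambda_{g,i}x_i$ with $\lambda_{g,i}\in\kk^\times$. The skew group
algebra $R=A\rtimes G$ has product $(a\#g)(b\#h)=a({}^gb)\#gh$. As an
$A$-bimodule it is the direct sum of the subspaces $A_g=\{a\#g\mid a\in A\}$.
For an $R$-bimodule $M$, the group acts on the complex $C^\bu(A,M)$ by
$$
(h\cdot f)(a_1,\ldots,a_m)=h\,f({}^{h^{-1}}a_1,\ldots,{}^{h^{-1}}a_m)\,h^{-1}.
$$
By \eqref{rho}, the map $\rho$ is equivariant if $G$ acts on $R\ot\Lambda$ by
\begin{equation}\label{action}
h\cdot\bigl((x^\alpha\#g)\ot\xi^\beta\bigr)
=\Bigl(\prod_{i=1}^N\lambda_{h,i}^{\alpha_i-\beta_i}\Bigr)
(x^\alpha\#hgh^{-1})\ot\xi^\beta .
\end{equation}

\subsection{Additive structure}

As in \cite{NSW}, for $g\in G$ put
\begin{equation}\label{Cg}
C_g=\Bigl\{\gamma\in(\N\cup\{-1\})^N\Bigm|\text{for each $i$, }\
\gamma_i=-1\ \text{ or }\ \prod_{s=1}^Nq_{i,s}^{\gamma_s}=\lambda_{g,i}\Bigr\}.
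\end{equation}

\begin{theorem}\label{thm:main}
Let a finite group $G$ act diagonally on $x_1,\ldots,x_N$. For each $g\in G$
and $m\in\N$, the map $\rho$ identifies $\HH^m(A,A_g)$ with the following space
of cocycles in $A_g\ot\Lambda^m$:
$$
\HH^m(A,A_g)\cong
\bigoplus_{\substack{\beta\in\{0,1\}^N\\ |\beta|=m}}\
\bigoplus_{\substack{\alpha\in\N^N\\ \alpha-\beta\in C_g}}
\Span_\kk\{(x^\alpha\#g)\ot\xi^\beta\}.
$$
The direct sum of these spaces over $g\in G$ is $\HH^m(A,A\rtimes G)$. If $|G|$
is invertible in $\kk$, the invariants of this sum under \eqref{action} form
$\HH^m(A\rtimes G)$.
\end{theorem}

The trivial group gives the cohomology of $A$ itself.

\begin{corollary}
The classes of the monomials $x^\alpha\ot\xi^\beta$ with $|\beta|=m$ and
$\alpha-\beta\in C_1$ are a basis of $\HH^m(S_{\bf q}(V))$.
\end{corollary}

For the last assertion of the theorem we need a well-known lemma (see
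\cite{St}). We include a proof, since it is another direct use of (U).

\begin{lemma}\label{lem:inv}
If $|G|$ is invertible in $\kk$, then for every $R$-bimodule $M$, restriction
of cochains maps $\HH^\bu(R,M)$ isomorphically onto $\HH^\bu(A,M)^G$.
\end{lemma}

\begin{proof}
Taking invariants is exact, so $\HH^\bu(A,-)^G$ is a $\delta$-functor on
$R$-bimodules. In degree $0$ it equals $\HH^0(R,-)$. It is effaceable because
$R^e$ is free as a right $A^e$-module, so that injective $R^e$-modules remain
injective over $A^e$. By (U), the identity in degree $0$ extends to an
isomorphism $\HH^\bu(R,-)\to\HH^\bu(A,-)^G$. By the uniqueness in (U), its
composite with the inclusion into $\HH^\bu(A,-)$ is restriction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:compare}, we must find the cohomology of $A_g\ot\Lambda$. Let
$u=(x^\alpha\#g)\ot\xi^\beta$ and $\gamma=\alpha-\beta$. The relations give
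$$
(x^\alpha\#g)\,x_i=\lambda_{g,i}\Bigl(\prod_sq_{i,s}^{-\alpha_s}\Bigr)
x_ix^\alpha\#g,
\qquad
\xi^\beta\xi_i=(-1)^{|\beta|}\Bigl(\prod_sq_{i,s}^{\beta_s}\Bigr)\xi_i\xi^\beta .
$$
Substituting in \eqref{d}, we obtain
\begin{equation}\label{weight}
du=\sum_{i=1}^N(1-c_i)\,\theta_iu,
\qquad\text{where }\ c_i=\lambda_{g,i}\prod_sq_{i,s}^{-\gamma_s}.
\end{equation}
The element $\theta_iu$ is zero if $\beta_i=1$. Otherwise it is a nonzero
multiple of $(x^{\alpha+[i]}\#g)\ot\xi^{\beta+[i]}$. So the monomials with a
given value of $\gamma$ span a subcomplex $X_{g,\gamma}$, and $A_g\ot\Lambda$
is the direct sum of these over $\gamma\in(\N\cup\{-1\})^N$.

Suppose $\gamma\in C_g$. For each $i$, either $c_i=1$, or $\gamma_i=-1$ and
hence $\beta_i=1$. Every term of \eqref{weight} vanishes, so $d=0$ on
$X_{g,\gamma}$.

Suppose $\gamma\notin C_g$, and choose $i$ with $\gamma_i\geq0$ and
$c_i\neq1$. Let $X'$ and $X''$ be spanned by the monomials of $X_{g,\gamma}$
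with $\beta_i=0$ and with $\beta_i=1$, respectively. By \eqref{weight}, the map
$pd\colon X'\to X''$ is left multiplication by $(1-c_i)\theta_i$. It is
bijective, because every monomial in $X''$ has $\alpha_i=\gamma_i+1\geq1$. By
Lemma \ref{lem:elim}, $X_{g,\gamma}$ is acyclic.

This proves the formula for $\HH^m(A,A_g)$, and we sum over $g$. Finally,
$\lambda_{hgh^{-1},i}=\lambda_{g,i}$ gives $C_{hgh^{-1}}=C_g$. Thus the sum is
stable under \eqref{action}, and its identification with $\HH^m(A,R)$ is
equivariant. The last assertion now follows from Lemma \ref{lem:inv}.
\end{proof}

\subsection{Cup product}

Together the two theorems determine the ring structure, as in
\cite[Theorem 4.7]{NSW}.

\begin{theorem}\label{thm:ring}
Let $u=(x^\alpha\#g)\ot\xi^\beta$ and $u'=(x^{\alpha'}\#h)\ot\xi^{\beta'}$ be
basis elements from Theorem \ref{thm:main}. In $\HH^\bu(A,A\rtimes G)$,
$$
u\smile u'=
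\begin{cases}
(x^\alpha\#g)(x^{\alpha'}\#h)\ot\xi^\beta\xi^{\beta'}
 &\text{if }\alpha+\alpha'-\beta-\beta'\in C_{gh},\\
0&\text{otherwise.}
\end{cases}
$$
If $|G|$ is invertible in $\kk$, then $\HH^\bu(A\rtimes G)$ is the subalgebra
of $G$-invariants.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:cup}, the product is the class of $uu'$. If this cocycle is
nonzero, it lies in $X_{gh,\,\alpha+\alpha'-\beta-\beta'}$, which is acyclic in
the second case. The last assertion holds because the restriction map in Lemma
\ref{lem:inv} preserves cup products.
\end{proof}

\begin{example}
Let $N=2$, let $G$ be trivial, and write $q=q_{1,2}$, so that
$c_1=q^{-\gamma_2}$ and $c_2=q^{\gamma_1}$. If $q$ is not a root of unity, then
$C_1=\{(0,0),(-1,-1)\}$, and $\HH^\bu(A)$ has the basis
$$
1,\qquad\theta_1,\qquad\theta_2,\qquad\theta_1\theta_2,\qquad1\ot\xi_1\xi_2 .
$$
If $q$ has finite order $\ell\geq2$, then $x_1^\ell\ot1$ and $1\ot\xi_1\xi_2$
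are basis elements whose cup product is zero. Indeed, \eqref{weight} gives
$d(x_1^{\ell-1}\ot\xi_2)=(1-q)\,x_1^\ell\ot\xi_1\xi_2$. This shows that the
second case of Theorem \ref{thm:ring} can occur with $uu'\neq0$.
\end{example}

\end{document}
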